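# Bounded stable solutions of −Δu = f(u) with no sign condition on f: the Liouville property and the sharp energy threshold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let N ≥ 2, f ∈ C¹(ℝ) and F′ = f. A C² solution of

$$-\Delta u=f(u)\tag{1}$$

is *stable* if $Q(\xi):=\int|\nabla\xi|^2-f'(u)\xi^2\ge0$ for all compactly supported Lipschitz ξ. We write

$$E(R)=\int_{B_R}|\nabla u|^2 .$$

A *layer* is a bounded solution g(x·e), |e| = 1, with g′ > 0. Layers are stable and have $E(R)\sim cR^{N-1}$. A layer with range (α, β) exists exactly when

$$f(\alpha)=f(\beta)=0,\qquad F(\alpha)=F(\beta)>F(t)\quad\text{for }\alpha<t<\beta.\tag{2}$$

### Known results

Dupaigne and Farina [DF1, Theorem 1.1] proved that bounded stable solutions in ℝᴺ are constant if f ≥ 0 and N ≤ 4. The sign of f gives $E(R)=O(R^{N-2})$ and excludes layers. The best later results I know are the following.

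* **Nonnegative f.** Using [CFRS], Dupaigne and Farina [DF2] reached the optimal range N ≤ 10, for solutions bounded below.

* **Sign-changing f without layers.** Liu, Wang, Wei and Wu [LWWW] proved that bounded stable solutions are constant under two further assumptions. First, f has finitely many zeros. Second, near each zero z with f′(z) ≤ 0, the function −f(t) sgn(t−z) is comparable to $|t-z|^p$, where $p<\frac{N(N-2)+4}{N(N-2)-4}$ if N ≥ 4. They leave open the optimal bound on p.

* **Arbitrary f, N ≤ 9.** Stable solutions in B₁ satisfy
$$[u]_{C^{0,\alpha_N}(B_{1/2})}\le C(N)\|\nabla u\|_{L^2(B_1)}\tag{3}$$
for some $\alpha_N>0$. This is due to Peng, Zhang and Zhou [PZZ2] for N ≤ 5, and to Huang, Zhou and Zou [HZZ, Theorem 1.2] for N ≤ 9. Hence nonconstant entire stable solutions have $E(R)\ge cR^{N-2+2\alpha_N}$ for large R. The exponents of [HZZ] give the sharp power N−1 for N ≤ 3, the power 2√2 for N = 4, and the power 2√3 for N = 5. For 6 ≤ N ≤ 9 their $\alpha_N$ comes from an iteration, and they note that it may be small.

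* **Arbitrary f, N ≥ 10.** By [PZZ1, Lemma 1.7], entire stable solutions satisfy
$$E(r)\le C(N)(r/R)^{2+2\sqrt{N-1}}E(R)\qquad(0<r\le R/2).\tag{4}$$

### New results

Call f *tame* on [m, M] if there is a partition m = t₀ < … < t_k = M, with f(t_i) ≠ 0 for 0 < i < k, such that each piece I = [t_{i−1}, t_i] has one of these properties:

* **(a)** for some z ∈ I, (t−z)f(t) ≤ 0 on I;
* **(b)** f is nondecreasing on I.

Every f ≥ 0 is tame: take k = 1 and z = M. Every piecewise monotone f is tame: enclose each component of its zero set in a slightly larger interval. In particular every real-analytic f is tame.

For N ≥ 11, let $p_c(N)=1+4/(N-4-2\sqrt{N-1})$ be the Joseph–Lundgren exponent.

**Theorem A.** *Let u be a nonconstant bounded stable solution of (1) in ℝᴺ, and let m = inf u, M = sup u. Assume one of the following.*

*(i) N ≤ 10 and f is tame on [m, M].*

*(ii) N ≥ 11, the zeros of f are isolated, and on each side of each zero z with f′(z) = 0, either (t−z)f(t) < 0 near z, or*
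$$1<\liminf_{t\to z}\frac{(t-z)f'(t)}{f(t)}\le\limsup_{t\to z}\frac{(t-z)f'(t)}{f(t)}<p_c(N).$$

*Then some sequence of translates of u converges in $C^2_{\rm loc}$ to a layer, and*
$$\liminf_{R\to\infty}R^{1-N}E(R)>0 .$$

**Corollary.** *Let N ≤ 10 and let f be tame on every compact interval, for instance real-analytic. Then all bounded stable solutions in ℝᴺ are constant if and only if no pair α < β satisfies (2).*

The corollary contains [DF1, Theorem 1.1] and its extension to N ≤ 10. Within the tame class, it replaces f ≥ 0 by a necessary and sufficient condition. Theorem A also contains the theorem of [LWWW], and shows that no bound on their p is needed in any dimension.

The power N−1 is attained by layers. The restrictions N ≤ 10 and $p_c(N)$ are also sharp. Indeed, for N ≥ 11 and $f=|t|^p$ with $p\ge p_c(N)$, there are nonconstant bounded positive stable solutions [F], and both conclusions fail for them.

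The second theorem makes no structural assumption on f. Set

$$a_N=N-1\quad(2\le N\le5),\qquad a_N=4\sqrt{N-1}-4\quad(6\le N\le 9).$$

Then $a_6,\dots,a_9\approx4.94,\ 5.80,\ 6.58,\ 7.31$, and $a_N>N-2$ in all cases.

**Theorem B.** *Let 2 ≤ N ≤ 9 and let f ∈ C¹(ℝ) be arbitrary. Every stable solution in $B_R$ satisfies*
$$E(r)\le C\Big(\frac rR\Big)^{a_N}E(R)+C\,r^{N-2}\big(\operatorname{osc}_{B_R}u\big)^2\qquad(0<r\le R),\tag{5}$$
*with C = C(N). Moreover, a bounded stable solution in ℝᴺ with $\liminf_{R\to\infty}R^{-a_N}E(R)=0$ is constant.*

For bounded solutions this raises the powers 2√2 and 2√3 in dimensions 4 and 5 to the optimal values 3 and 4. The main new idea is that, when the energy is large compared with the oscillation, the unit normal to the level sets is close to the gradient of a uniformly small function. Using this function to correct the test function of [CFRS] gains a term in the stability inequality.

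I do not know whether tameness can be dropped from Theorem A, and I do not claim that $a_N$ is optimal for 6 ≤ N ≤ 9. Of the results quoted above, the proof of Theorem A uses only (4). The proof of Theorem B uses only (3), in its last step.

## 2. Preliminaries

By elliptic regularity, $u\in W^{3,p}_{\rm loc}$ for all p < ∞. Put

$$L=\Delta+f'(u),\qquad\rho=|\nabla u|^2,\qquad d\mu=\rho\,dx,\qquad \nu=\nabla u/|\nabla u|\ \text{ on }\Omega=\{\nabla u\ne0\}.$$

On Ω, differentiating (1) gives $|\nabla u|\,L|\nabla u|=|D^2u|^2-|\nabla|\nabla u||^2=\rho|\nabla\nu|^2$.

Call a function g on Ω *admissible* if it is bounded and locally Lipschitz, |∇u||∇g| is bounded, and g vanishes outside a compact subset of the domain of u. For such g we have the Sternberg–Zumbrun identity [SZ]

$$q(g):=\int\big(|\nabla g|^2-|\nabla\nu|^2g^2\big)d\mu=Q(|\nabla u|g)\ge0.\tag{6}$$

If g has compact support in Ω, this is an integration by parts. In general, replace g by $g\,(1-\varepsilon/|\nabla u|)_+$ and let ε → 0. Dominated convergence applies because
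$$|\nabla u|\,\big|\nabla(1-\varepsilon/|\nabla u|)_+\big|\le\frac{\varepsilon}{|\nabla u|}|D^2u|\,1_{\{|\nabla u|>\varepsilon\}}.$$

Modica's function P = ρ/2 + F(u) (see [M]; it is also used in [HZZ]) satisfies

$$\nabla P=D^2u\nabla u-\Delta u\nabla u=\operatorname{div}(\rho\,\mathrm{Id}-\nabla u\otimes\nabla u)=\rho\,(\partial_\nu\nu-\nu\operatorname{div}\nu).\tag{7}$$

In particular |∇P| ≤ Cρ|∇ν|. Taking a cutoff function in (6) and using the Cauchy–Schwarz inequality,

$$\int_{B_R}|\nabla\nu|^2d\mu\le CR^{-2}E(2R),\qquad\int_{B_R}|\nabla P|\le CR^{-1}E(2R).\tag{8}$$

The next lemma, and its use together with Besicovitch's covering theorem, follow Allard [A].

**Lemma 1.** *If $\int_{B_s(x)}|\nabla P|\le\Lambda\,\mu(B_s(x))$ for all s in an interval, then $e^{\Lambda s}s^{1-N}\mu(B_s(x))$ is nondecreasing on that interval.*

*Proof.* By (7), the field $y\mapsto(\rho\,\mathrm{Id}-\nabla u\otimes\nabla u)(y-x)$ has divergence (N−1)ρ + (y−x)·∇P. Its normal component on ∂B_s(x) is at most sρ. So $\mathfrak m(s)=\mu(B_s(x))$ satisfies $s\mathfrak m'\ge(N-1-\Lambda s)\mathfrak m$. ∎

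## 3. Proof of Theorem A

In this section u is a bounded entire stable solution. Constants may depend on u and f, but not on R or on the choice of origin.

The gradient of u is bounded. Every sequence of translates has a subsequence converging in $C^2_{\rm loc}$ to a bounded stable solution, which we call a *limit* of u. Constant limits belong to

$$Z=\{t\in[m,M]:f(t)=0,\ f'(t)\le0\}.$$

Part 1 of the next lemma is the counting argument of [LWWW].

**Lemma 2.** *Let K ⊂ [m, M]∖Z be compact, let $V_K(R)=|B_R\cap\{u\in K\}|$, and let R ≥ 1.*

1. *If no limit of u is a layer, then $V_K(R)\le C_KR^{-2}E(4R)$.*
2. *For each ε > 0 there is c > 0 such that $E(2R)\le cR^{N-1}$ implies $V_K(R)\le\varepsilon E(4R)$.*

*Proof.* The derivatives of a limit v solve a linear equation with bounded potential. By unique continuation, a derivative that vanishes on a ball vanishes everywhere.

*Part 1.* We claim that $\int_{B_1(x)}|\nabla\nu|^2d\mu\ge c_0>0$ whenever u(x) ∈ K. Otherwise some limit v has v(0) ∈ K and a locally constant normal on B₁ ∩ {∇v ≠ 0}. Since K ∩ Z = ∅, v is not constant, so that set is nonempty. Unique continuation gives v = g(x·e). Cutting off in the other variables shows that g is stable on ℝ.

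Suppose g′(s₀) = 0, and let s₁ ≤ ∞ be the next zero of g′. Then $g'1_{(s_0,s_1)}\in H^1(\mathbb R)$. (If s₁ = ∞, note that g′ is bounded and integrable on (s₀, ∞), and g‴ = −f′(g)g′.) The nonnegative one-dimensional stability form vanishes at this function, so it solves the linearized equation on ℝ. This is impossible, since it vanishes on a half-line. Thus v is a layer, a contradiction.

Integrating the claim over x ∈ B_R ∩ {u ∈ K} and using (8) proves Part 1.

*Part 2.* By compactness and unique continuation, there is c₀ > 0 such that $\mu(B_{1/2}(y'))\ge c_0$ whenever u(y) ∈ K and |y−y′| ≤ 1. If s ≥ 1 and y ∈ B_s(x), then B₁(y) ∩ B_s(x) contains a ball of radius 1/2. Integrating in y gives
$$|B_s(x)\cap\{u\in K\}|\le C_K\,\mu(B_s(x))\qquad(s\ge1).$$

Suppose $E(2R)<c_0e^{-\Lambda}R^{N-1}$. By Lemma 1, each x ∈ B_R with u(x) ∈ K has a radius s ∈ [1, R] such that
$$\mu(B_s(x))<\frac R\Lambda\int_{B_s(x)}|\nabla P|.$$
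Besicovitch's theorem and (8) give $V_K(R)\le C_K\Lambda^{-1}E(4R)$. Now take Λ large. ∎

Assume that one of the two conclusions of Theorem A fails. We show that u is constant. Hypothesis (ii) implies tameness, because under (ii) f is increasing near any zero where its sign changes from − to +.

Let η = η₁(x/R), where η₁ is a smooth radial cutoff equal to 1 on B₁ and supported in B₂. For $\Phi\in C^{1,1}$, equation (1) gives

$$\int\big(\Phi''(u)\rho-\Phi'(u)f(u)\big)\eta^2=\int\Phi(u)\,\Delta(\eta^2).\tag{9}$$

### Step 1. In every dimension, E(R) ≤ CR^{N−2} for large R

Choose δ > 0 so that f ≠ 0 on $K=\bigcup_{0<i<k}[t_i-\delta,t_i+\delta]\subset[m,M]$, and write $V=V_K(2R)$. For each piece I, let $\chi_I:[m,M]\to[0,1]$ be smooth, equal to 1 on I, and zero outside the δ-neighbourhood of I.

For z ∈ I, apply (9) to $\Phi_I(t)=\chi_I(t)(t-z)^2/2$:

$$\int_{\{u\in I\}}\rho\,\eta^2=\int_{\{u\in I\}}(u-z)f(u)\eta^2+\int\Phi_I(u)\Delta(\eta^2)+O(V).\tag{10}$$

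The second integral on the right is $O(R^{N-2})$. For a piece of type (a), with the corresponding z, the first is nonpositive.

Let I be of type (b). Stability gives a positive solution φ of Lφ = 0 in ℝᴺ. With b = ∇φ/φ we have $Q(\xi)=\int|\nabla\xi-\xi b|^2$. Since $Q(u_i\eta)=\int u_i^2|\nabla\eta|^2$ for each derivative $u_i$,

$$\int|D^2u-\nabla u\otimes b|^2\eta^2\le CR^{-2}E(2R).\tag{11}$$

Next take ξ = χ_I(u)η. Since f′ ≥ 0 on I,

$$\int_{\{u\in I\}}|b|^2\eta^2\le2Q(\xi)+2\int|\nabla\xi|^2\le C(R^{N-2}+V).\tag{12}$$

Now

$$-f(u)=\Delta u=\operatorname{tr}(D^2u-\nabla u\otimes b)+b\cdot\nabla u,\tag{13}$$

so (11), (12) and the Cauchy–Schwarz inequality give

$$\int_{\{u\in I\}}|f(u)|\eta^2\le CE(2R)^{1/2}(R^{N-2}+V)^{1/2}.\tag{14}$$

Summing (10) over the pieces yields $E(R)\le\varepsilon E(2R)+C_\varepsilon(R^{N-2}+V)$ for every ε > 0. By Lemma 2, there are constants C₁, c₁ > 0 such that

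$$E(R)\le8^{-N-1}E(8R)+C_1R^{N-2}\tag{15}$$

in each of two situations:

* no limit of u is a layer, and R is large;
* R ≥ 1 and $E(8R)\le c_1(8R)^{N-1}$.

If no limit is a layer, iterate (15) and use $E(R)\le CR^N$. This gives $E(R)\le2C_1R^{N-2}$ for large R.

Suppose instead that $\liminf R^{1-N}E(R)=0$. For R ≥ R₀ := max(1, 2C₁/c₁), inequality (15) shows that the property $E(r)\le c_1r^{N-1}$ passes from r = 8R to r = R. So we may iterate (15) downwards from arbitrarily large radii. In the limit we get
$$E(R)\le2C_1(8R)^{N-2}\qquad(R\ge R_0).$$
The hypothesis and the constants do not depend on the origin. Hence this bound holds for every limit of u, and no limit is a layer.

In both cases, therefore, Part 1 of Lemma 2 applies, and

$$E(R)=O(R^{N-2}),\qquad V_{K'}(R)=O(R^{N-4})\quad\text{for every compact }K'\subset[m,M]\setminus Z.\tag{16}$$

### Step 2. Conclusion under (i)

Let I be a piece that is not of type (a). Then f is nondecreasing on I, and its zeros in I form an interval [z₋, z₊], possibly a point, interior to I. We claim that

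$$\int_{B_R\cap\{u\in I\}}\rho=o(R^{N-2}).\tag{17}$$

Let S = {u ∈ I, f(u) ≠ 0} and d(t) = dist(t, [z₋, z₊]). Apply (9) to Φ = χ_I d²/2, and split the integrals according to whether d(u) < ε. By (14) and (16),
$$\int_S\rho\,\eta^2\le C\varepsilon R^{N-2}+C_\varepsilon R^{N-4}\qquad(0<\varepsilon<1).$$
Hence $\int_{S\cap B_R}\rho=o(R^{N-2})$.

Let Ψ′ = χ_I with Ψ(t) = t on I, and put $U_R(x)=\Psi(u(Rx))$. These functions are bounded in $L^\infty\cap H^1_{\rm loc}$. By (11)–(13), (16) and the last estimate,
$$\Delta U_R=A_R+o(1)\quad\text{in }L^1_{\rm loc}.$$
Here $A_R$ is the rescaling of $1_S\operatorname{tr}(D^2u-\nabla u\otimes b)$. It is bounded in $L^2_{\rm loc}$ and vanishes where z₋ < U_R < z₊.

Along a subsequence of any sequence R → ∞, we have $U_R\to U$ almost everywhere and $A_R\rightharpoonup\Delta U$ in $L^2_{\rm loc}$. So $U\in W^{2,2}_{\rm loc}$, and ΔU = 0 almost everywhere on {z₋ < U < z₊}.

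By (16), U takes values in Ψ(Z). This set has at most four points outside (z₋, z₊), and ΔU = 0 almost everywhere on each level set of U. Thus U is harmonic and bounded, hence constant. Therefore
$$\int|\nabla U_R|^2\eta_1^2=\tfrac12\int(U_R-U)^2\Delta(\eta_1^2)-\int(U_R-U)\eta_1^2\Delta U_R\longrightarrow0,$$
which proves (17).

Let Φ be the sum of the functions Φ_I over the pieces of type (a). By (10), (16) and (17),
$$R^{2-N}E(R)\le H(R)+o(1),\qquad H(R):=R^{2-N}\int\Phi(u)\Delta(\eta^2).$$
We can write $H(R)=\int_1^2\overline\Phi(Rs)\,w(s)\,ds$, where $\overline\Phi$ is the spherical mean of Φ(u) and $\int_1^2w=0$. Since $\overline\Phi$ is bounded, $\int_1^TH(R)\,dR/R$ stays bounded as T → ∞. So liminf H ≤ 0, and
$$\liminf_{R\to\infty}R^{2-N}E(R)=0 .$$

Adding dummy variables preserves this property and stability, so we may assume N = 10. Then (4) shows that u is constant.

### Step 3. Conclusion under (ii)

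The set Z is finite. Call a side of z ∈ Z *absorbing* if (t−z)f(t) < 0 there, near z. Choose $p\in(1,p_c)$ and ε, δ > 0 so that f has no other zero within 2δ of any z ∈ Z, and so that on each nonabsorbing side
$$1+\varepsilon\le\frac{(t-z)f'(t)}{f(t)}\le p\qquad(0<|t-z|\le\delta).$$
Put $d_*=N-2\frac{p+1}{p-1}$. The condition $p<p_c$ is equivalent to $d_*<2+2\sqrt{N-1}$. We show that

$$E(R)=O(R^d),\ d\le N-2\quad\Longrightarrow\quad E(R)=O(R^{d-2}+R^{d_*}).\tag{18}$$

By Lemma 2, the region where dist(u, Z) ≥ δ contributes $O(R^{d-2})$. Also ρ = 0 almost everywhere on {u ∈ Z}. By symmetry it remains to treat S = {z < u < z+δ} for z ∈ Z.

Let v = ψ(u), where ψ ≥ 0 equals (t−z)₊ for t ≤ z+δ, is smooth on (z, ∞), and vanishes for t ≥ z+2δ. By (9),

$$\int_S\big(\rho-vf(u)\big)\eta^2=\tfrac12\int v^2\Delta(\eta^2)+O(R^{d-2}).\tag{19}$$

*Absorbing side.* Kato's inequality gives $\Delta v\ge-C1_{\{z+\delta\le u\le z+2\delta\}}$. So the spherical mean of v satisfies $\bar v'(r)\ge-Cr^{d-N-1}$ for almost every r ≥ 1. By (16), $\liminf_{r\to\infty}\bar v(r)=0$. Hence $\bar v(r)\le Cr^{d-N}$. Since vf(u) ≤ 0 on S and v² ≤ Cv, (19) gives $\int_S\rho\eta^2=O(R^{d-2})$.

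*Nonabsorbing side.* As in [F], we test stability with vη. By (19),
$$0\le Q(v\eta)=\int v^2|\nabla\eta|^2-\int_S\big(v^2f'(u)-vf(u)\big)\eta^2+O(R^{d-2}).$$
On S we have $v^2f'(u)-vf(u)\ge\varepsilon vf(u)$ and $vf(u)\ge cv^{p+1}$. Taking η₁ to be a high power of a cutoff, we may assume
$$|\nabla\eta|^2+|\Delta(\eta^2)|\le CR^{-2}\eta^{4/(p+1)}.$$
Young's inequality then gives $\int_Svf(u)\eta^2=O(R^{d_*}+R^{d-2})$. By (19) and Young's inequality again, $\int_S\rho\eta^2$ obeys the same bound.

This proves (18). Starting from (16), finitely many iterations give $E(R)=O(R^{d_*})$. By (4), u is constant. ∎

## 4. Proof of Theorem B

In this section constants depend only on N. We rescale x and u freely, which changes f but preserves stability.

### Approximating the normal by a gradient

**Lemma 3.** *Let u solve (1) near $\overline{B_4}$, with μ(B₄) ≤ 1 and $\int_{B_4}|\nabla P|\le\tau$, where 0 < τ ≤ 1. Then there is a Lipschitz function k on B₁ such that*
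$$|k|\le\tau^{-1/4}\sup_{B_4}|u|,\qquad\int_{B_1}|\nabla k-\nu|^2d\mu\le C\tau^{1/2}.$$

*Proof.* Add a constant to F so that P has mean zero on B₄. Let G = ζ|P|, where ζ is a cutoff equal to 1 on B₃ and supported in B₄. By Poincaré's inequality, ∫|∇G| ≤ Cτ. Put $\lambda=\tau^{1/2}$ and
$$W(t)=\max\{-2F(t),\lambda\},\qquad g=\int_0^uW(t)^{-1/2}dt .$$
Then $|g|\le\lambda^{-1/2}\sup|u|$ and $\nabla g=(\rho/W)^{1/2}\nu$, where W = W(u). Since ρ = 2P − 2F(u),

$$\rho/W\le1+2|P|/\lambda,\qquad|\rho-W|\le\lambda+2|P|.\tag{20}$$

We now use Lipschitz truncation, as in [AF]. Let S be the set of x ∈ B₁ such that all averages of G over balls centred at x are at most λ. On S we have |P| ≤ λ, so by (20)

$$\rho|\nabla g-\nu|^2=\frac\rho W\big(\sqrt\rho-\sqrt W\big)^2\le\frac\rho W|\rho-W|\le9\lambda.\tag{21}$$

Also |∇g| ≤ 1 + G/λ in B₃. So for x ∈ S and s ≤ 2, the average of |∇g| over B_s(x) is at most 2. The usual maximal-function estimate for |g(x)−g(y)| shows that g is C-Lipschitz on S.

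Extend $g|_S$ to a C-Lipschitz function k with $|k|\le\lambda^{-1/2}\sup|u|$. Then ∇k = ∇g almost everywhere on S. By (21), it remains to prove

$$\mu(B_1\setminus S)\le C\tau/\lambda.\tag{22}$$

A bound on the Lebesgue measure would not suffice here, because μ may be concentrated.

By the coarea formula, there is l ∈ (λ/4, λ/2) such that U = {G > l} has perimeter at most Cτ/λ. The measure
$$\omega=\operatorname{Per}(U;\cdot)+\lambda^{-1}|\nabla G|\,dx+1_{B_4}|\nabla P|\,dx$$
has total mass at most Cτ/λ. We claim that each x ∈ B₁∖S is the centre of a ball B with μ(B ∩ B₁) ≤ Cω(B).

This is clear if $\int_{B_s(x)}|\nabla P|>\mu(B_s(x))$ for some s ≤ 1. Otherwise Lemma 1 and μ(B₄) ≤ 1 give
$$\mu(B_s(x)\cap B_1)\le Cs^{N-1}\qquad\text{for all }s>0 .$$
It then suffices to find s with $s^{N-1}\le C\omega(B_s(x))$. Take a ball B_s(x) on which the average of G exceeds λ.

* If U fills at most half of this ball, Poincaré's inequality for (G−l)₊ gives $\lambda s^{N-1}\le C\int_{B_s(x)}|\nabla G|$.
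* Otherwise, increase s until the bounded set U fills exactly half of the ball. The relative isoperimetric inequality gives $s^{N-1}\le C\operatorname{Per}(U;B_s(x))$.

This proves the claim. The chosen radii are bounded, so Besicovitch's theorem gives (22). ∎

**Lemma 4.** *Let u be stable in $B_{4t}$, with |u| ≤ 1 and E(4t) < ∞. Then there is a Lipschitz function k on $B_t$ such that*
$$\int_{B_t}\Big(|\nabla k-\nu|^2+k^2\big(t^{-2}+|\nabla\nu|^2\big)\Big)d\mu\le CE(4t)\min\Big\{1,\Big(\frac{t^{N-2}}{E(4t)}\Big)^{1/24}\Big\}.$$

*Proof.* We may assume E(4t) > 0. Define ℓ by $\ell^6=t^{N-2}/E(4t)$. If ℓ ≥ 1/4, take k = 0. Otherwise rescale so that t = 1, μ(B₄) = 1 and |u| ≤ ℓ³. We must bound the integral by $C\ell^{1/4}$. By (8),
$$\int_{B_2}|\nabla\nu|^2d\mu+\int_{B_2}|\nabla P|\le C.$$

Cover B₁ by balls $B_\ell(x_i)$, with $x_i\in B_1$, such that the balls $B_{4\ell}(x_i)$ have bounded overlap. Choose them with a subordinate partition of unity ζ_i on B₁ satisfying |∇ζ_i| ≤ C/ℓ. Put $m_i=\mu(B_{4\ell}(x_i))$. Call i *good* if
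$$m_i\ge\ell^{N+1}\qquad\text{and}\qquad\int_{B_{4\ell}(x_i)}|\nabla P|\le\ell^{-1/2}m_i.$$
The sum of the m_i over the other indices is at most $C\ell^{1/2}$. For those indices set k_i = 0.

For good i, the function $\tilde u(y)=(\ell^{2-N}m_i)^{-1/2}u(x_i+\ell y)$ satisfies the hypotheses of Lemma 3 with $\tau=\ell^{1/2}$, and $|\tilde u|\le\ell^{3/2}$. Let $\tilde k$ be the resulting function, and set $k_i(x)=\ell\,\tilde k((x-x_i)/\ell)$. Then
$$|k_i|\le\ell^{19/8}\le\ell^2,\qquad\int_{B_\ell(x_i)}|\nabla k_i-\nu|^2d\mu\le C\ell^{1/4}m_i.$$

The function k = Σζ_i k_i satisfies |k| ≤ ℓ² and |∇k−ν| ≤ Σζ_i|∇k_i−ν| + Cℓ. Squaring and integrating gives the result. ∎

### The corrected test function

Let η be smooth with compact support. Put
$$w=x\cdot\nabla u,\qquad\sigma=x\cdot\nu,\qquad\theta=\eta+\sigma\,\partial_\nu\eta .$$
Since Lw = 2Δu, integration by parts gives the identity of [CFRS, Lemma 2.1]:

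$$q(\sigma\eta)=Q(w\eta)=\int\Big(\sigma^2|\nabla\eta|^2-(N-2)\eta^2-x\cdot\nabla(\eta^2)+2\sigma\,\partial_\nu(\eta^2)\Big)d\mu.\tag{23}$$

We also need the associated bilinear form. On Ω we have
$$|\nabla u|\nabla w=\sigma(\nabla P+\Delta u\nabla u)+\rho\nabla\sigma,\qquad2|\nabla u|\Delta u=\operatorname{div}(\rho\nu)+\rho\operatorname{div}\nu .$$
Inserting these in L(wη) = 2ηΔu + 2∇η·∇w + wΔη gives
$$|\nabla u|L(w\eta)=\theta\big(\operatorname{div}(\rho\nu)+\rho\operatorname{div}\nu\big)+2\sigma\nabla\eta\cdot\nabla P+\rho\,(2\nabla\eta\cdot\nabla\sigma+\sigma\Delta\eta).$$
Multiply by −h, with h admissible, and integrate by parts, using the approximation from (6). We obtain

$$q(\sigma\eta,h)=\int(\theta\,\partial_\nu h+\Gamma h)\,d\mu,\tag{24}$$

where
$$\Gamma=\partial_\nu\theta-\theta\operatorname{div}\nu-2\sigma\nabla\eta\cdot\nabla P/\rho-2\nabla\eta\cdot\nabla\sigma-\sigma\Delta\eta .$$

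Now expand q(ση − h) ≥ 0, use q(h) ≤ ∫|∇h|²dμ, and complete the square:

$$\int\theta^2d\mu-q(\sigma\eta)\le\int\big(|\nabla h-\theta\nu|^2+2|\Gamma h|\big)d\mu.\tag{25}$$

For h = 0 this is just q(ση) ≥ 0. Lemma 4 will make the right-hand side small, so that we gain the term ∫θ²dμ.

### Proof of (5)

We may assume that the right-hand side of (5) is finite and that u is not constant. Normalize so that osc u = 1 and |u| ≤ 1. Write
$$a=a_N,\qquad\kappa=a-(N-2)>0,\qquad\gamma=1/48,\qquad\Theta(t)=t^{-a}E(t).$$

Suppose first that u is stable in $B_{8T}$, where T ≥ 2 is a power of 2. Take
$$\eta=(1+|x|^2)^{-a/4}\zeta(x/T),$$
where ζ is a cutoff equal to 1 on $B_{1/2}$ and supported in B₁.

**The left side of (25).** In $B_{T/2}$, put $y=a|x|^2/(1+|x|^2)\in[0,a)$ and $X=\sigma^2/|x|^2\in[0,1]$. Then $\nabla\eta=-\frac y2\eta\,x/|x|^2$ and θ = η(1 − yX/2). By (23), the integrand on the left of (25) is η²Π, where
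$$\Pi=N-1-y+\Big(y-\frac{y^2}4\Big)X+\frac{y^2X^2}4=N-1-\frac{(y+4)^2}{16}+\Big(\frac{y-4}4-\frac{yX}2\Big)^2 .$$

If N ≤ 5, then y ≤ 4 and the first expression gives Π ≥ a − y. If N ≥ 6, then N − 1 = (a+4)²/16 and the second gives Π ≥ (a − y)/2. So Π ≥ 0 on $B_{T/2}$, and Π ≥ a/4 on B₁. On $B_T\setminus B_{T/2}$ the integrand is $O(T^{-a})$. Hence

$$\int\theta^2d\mu-q(\sigma\eta)\ge c\,\Theta(1)-C\,\Theta(T).\tag{26}$$

**The right side of (25).** Let χ_t, for t = 1, 2, 4, …, T, be a dyadic partition of unity on B_T. Thus χ_t is supported in $B_{2t}$, vanishes on $B_{t/2}$ if t > 1, and satisfies |∇χ_t| ≤ C/t. Let k_t be given by Lemma 4 on $B_{2t}$, and let J_t be the integral estimated in that lemma.

The function $h=\theta\sum_t\chi_tk_t$ is admissible, and
$$\nabla h-\theta\nu=\sum_t\big(\theta\chi_t(\nabla k_t-\nu)+k_t\nabla(\theta\chi_t)\big).$$
On the support of χ_t we have $|D^j\eta|\le Ct^{-a/2-j}$ for j ≤ 2, |σ| ≤ 2t and |∇σ| ≤ 1 + 2t|∇ν|. Together with (7), this gives
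$$|\theta|\le Ct^{-a/2},\qquad|\nabla(\theta\chi_t)|+|\Gamma|\le Ct^{-a/2}\big(t^{-1}+|\nabla\nu|\big).$$
By bounded overlap and the Cauchy–Schwarz inequality, the right side of (25) is at most
$$C\sum_tt^{-a}\Big(J_t+J_t^{1/2}E(8t)^{1/2}\Big)\le C\sum_tt^{-a}E(8t)^{1-\gamma}t^{(N-2)\gamma}\le C\sum_tt^{-\kappa\gamma}\,\Theta(8t)^{1-\gamma}.$$
The dyadic sum $\sum t^{-\kappa\gamma}$ converges. Combining this with (26),

$$\Theta(1)\le C\,\Theta(T)+C\sup_{1\le t\le8T}\Theta(t)^{1-\gamma}.\tag{27}$$

**Rescaling.** Let $\Sigma=\sup_{r\le s\le R}\Theta(s)$, which is finite. For r ≤ s ≤ R/16, apply (27) to u(sx), with T the largest power of 2 such that 8sT ≤ R. Since sT > R/16, this gives
$$\Theta(s)\le C\,\Theta(R)+Cs^{-\kappa\gamma}\Sigma^{1-\gamma}.$$
For R/16 < s ≤ R we have Θ(s) ≤ CΘ(R) directly. Thus
$$\Sigma\le C\,\Theta(R)+Cr^{-\kappa\gamma}\Sigma^{1-\gamma}.$$
Young's inequality yields $\Sigma\le C\Theta(R)+Cr^{-\kappa}$. Multiplying by $r^a$ proves (5).

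### The Liouville statement

Let u be bounded, entire and stable, with $\liminf R^{-a}E(R)=0$. Letting R → ∞ along a sequence in (5) gives $E(r)\le Cr^{N-2}(\operatorname{osc}u)^2$ for all r > 0. Applying (3) to u(rx), we get
$$|u(x)-u(x')|\le C\Big(\frac{|x-x'|}r\Big)^{\alpha_N}\operatorname{osc}u\qquad(x,x'\in B_{r/2}).$$
Letting r → ∞ shows that u is constant. ∎
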